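\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\ab}{\mathrm{ab}}

\title{Flow equivalence of topological Markov shifts\\
with cocycles in infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary discrete group $G$, the topologically transitive
$G$-extensions of infinite topological Markov shifts are classified up to
equivariant flow equivalence. The complete invariant is the stable
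elementary equivalence class of $I-A$ over $\Z G$, and every class occurs
when $G$ is finitely generated. This extends the theorems of Franks and of
Boyle--Sullivan from finite groups to all groups. The classification also
covers reducible shifts whose components are infinite and have
nonwandering extensions. If the Whitehead group of $G$ vanishes,
a nonsingular transitive extension is determined by its Bowen--Franks
module and one value of its zeta function. For a product of two free groups
of rank six, the equivalence is undecidable.
\end{abstract}

\section{Introduction}

Let $G$ be a discrete group and $A$ a square matrix with entries in the
positive cone $\Z_+G$ of the integral group ring. The matrix describes a
finite directed graph with edges labeled by elements of $G$. It therefore
defines a two-sided topological Markov shift $(X_A,\sigma_A)$, a continuous
function $\tau_A:X_A\longrightarrow G$, and a skew product
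\[
T_A(x,g)=(\sigma_A(x),g\tau_A(x)),\qquad (x,g)\in X_A\times G.
\]
Two skew products are called $G$-flow equivalent if their suspensions are
related by a $G$-equivariant homeomorphism preserving the oriented orbits.
When $G$ is trivial, this is ordinary flow equivalence. By the work of
Parry--Sullivan \cite{PS}, Bowen--Franks \cite{BF} and Franks \cite{Fr},
the following conditions on irreducible non-permutation matrices $A,B$
over $\Z_+$ are equivalent:
\begin{enumerate}
\item $(X_A,\sigma_A)$ and $(X_B,\sigma_B)$ are flow equivalent.
\item $I-A$ and $I-B$ are stably elementary equivalent over $\Z$.
\item $I-A$ and $I-B$ have isomorphic cokernels and equal determinants.
\end{enumerate}
The reducible case is due to Huang and Boyle (see \cite{Hu}, \cite{Bo}).
For a finite group $G$, Boyle--Sullivan \cite[Theorem 6.4]{BS} classified
the extensions of irreducible shifts by elementary equivalence over group
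rings, and Boyle--Carlsen--Eilers \cite{BCE} classified the extensions of
all topological Markov shifts.

Extensions by infinite groups arise whenever a Markov coding is lifted to
an infinite covering space (see \cite{Boyl}). Their classification meets
two difficulties. First, the proofs in \cite{BS} and \cite{BCE} pass through
matrices whose entries contain every element of the group with positive
coefficient, and there are no such matrices when the group is infinite.
Second, some recurrence must be assumed. For $G=\Z$ and constant cocycle
$1$, the relation is topological conjugacy, and the examples of Kim--Roush
\cite{KR} show that elementary equivalence is not a complete invariant.
The natural assumption, automatic for finite groups, is that the extension
of each irreducible component is nonwandering. The problem is whether
Franks' theorem holds under this assumption. To our knowledge it has not
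been settled for any infinite group, even for transitive $\Z$-extensions.

In this paper, we will solve this problem for all groups. For topologically
transitive extensions of infinite shifts we will prove that
\[
T_A \text{ and } T_B \text{ are $G$-flow equivalent}
\quad\Longleftrightarrow\quad
U\bigl((I-A)\oplus I\bigr)U'=(I-B)\oplus I
\]
for some products $U,U'$ of elementary matrices over $\Z G$ and identity
summands of suitable sizes. If $G$ is finitely generated, every square
matrix over $\Z G$ represents the invariant of such an extension
(Theorem \ref{thm:transitive}). More generally, we will classify the
extensions of reducible shifts whose components are infinite and have
nonwandering extensions (Theorem \ref{thm:main}). Components consisting
of one periodic orbit, which \cite{BCE} allows for finite groups, are not
treated here.

The earlier proofs factor a given equivalence of nonnegative matrices into
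positive steps. We will instead attach a flow equivalence class $\Phi(K)$
to \emph{every} matrix $K$, whatever the signs of its coefficients, by means
of one auxiliary vertex for each component. Since $\Phi$ is defined
everywhere, its invariance under the addition of one row to another implies
its invariance under subtraction (Proposition \ref{prop:Phi}). The argument
does not use the classification for finite groups.

The theorem gives explicit invariants. The transitive extensions with
$I-A$ invertible are classified by $K_1(\Z G)$. For nonsingular transitive
extensions, the analogue of condition (iii) is a complete invariant exactly
when $K_1(\Z G)$ is detected by the determinant (Theorem \ref{thm:BF}).
This is the case for free abelian groups, free groups and torsion-free
hyperbolic groups. On the other hand, no algorithm decides $G$-flow
equivalence of transitive extensions for $G=F_6\times F_6$
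(Theorem \ref{thm:undecidable}).

In what follows, $\Z_+=\{0,1,2,\dots\}$ and the unit of $G$ is written $1$.
For $a,b\in\Z G$, the inequality $a\ge b$ means $a-b\in\Z_+G$.
Inequalities between matrices are understood entrywise.

\section{Preliminaries}

Let $A$ be a square matrix over $\Z_+G$ indexed by a finite set $V$.
Its graph has vertex set $V$, and the number of edges from $i$ to $j$ with
label $g$ is the coefficient of $g$ in $A(i,j)$. The space $X_A$ consists
of the bi-infinite paths $x=(x_n)_{n\in\Z}$ and is assumed to be nonempty.
The value $\tau_A(x)$ is the label of $x_0$. The group $G$ acts on
$X_A\times G$ by left multiplication in the second coordinate. This action
commutes with $T_A$, and so extends to the suspension $Y_A$ of $T_A$.
We write $A\sim B$ if there is a $G$-equivariant homeomorphism
$Y_A\longrightarrow Y_B$ which maps flow orbits onto flow orbits and
preserves their direction.

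Paths have positive length, and a loop is an edge from a vertex to itself.
The weight of a path is the ordered product of its labels. Denote by
$W_A(i,j)\subset G$ the set of weights of paths from $i$ to $j$.
A vertex $i$ is \emph{transient} if $W_A(i,i)$ is empty. The remaining
vertices are divided into strongly connected \emph{components}.

\begin{definition}
The matrix $A$ satisfies \emph{condition} (N) if no component is a single
cycle and $W_A(i,i)$ is a subgroup of $G$ for every nontransient $i$.
It is \emph{transitive} if its graph is not a single cycle and
$W_A(i,j)=G$ for all $i,j$.
\end{definition}

The map $T_A$ is the Markov shift of the covering graph on $V\times G$.
The subgroup condition says that, over each component, every edge of the
covering graph lies on a closed path. Equivalently, the extension of each
component is nonwandering. Similarly, for a matrix without zero rows or
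columns, $W_A(i,j)=G$ for all $i,j$ if and only if $T_A$ is topologically
transitive.

Let $E_{ij}(r)$, $i\ne j$, be the identity matrix with an additional entry
$r$ in position $(i,j)$. We will use the following standard moves
(cf. \cite[Section 2.4]{LM}, \cite[Section 3]{BS}).
\begin{enumerate}
\item \emph{Splitting.} In an out-splitting, the edges leaving each vertex
are partitioned into nonempty classes. The vertex is replaced by one copy
for each class, and every edge entering it is repeated for each copy.
Labels are retained. In-splittings are defined symmetrically.
\item \emph{Elimination.} A vertex $v$ with $A(v,v)=0$ is removed, and
$A(i,j)$ is replaced by $A(i,j)+A(i,v)A(v,j)$. A special case of the inverse
move is \emph{subdivision}, which replaces an edge labeled $g$ by two
consecutive edges labeled $g$ and $1$.
\item \emph{Gauge change.} $A$ is replaced by $DAD^{-1}$, where $D$ is
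diagonal with entries $D_i\in G$.
\item \emph{Cuts.} Let $e$ be an edge from $i$ to $j\ne i$ with label $g$.
The row cut replaces $e$ by one edge $ef$ for each edge $f$ leaving $j$.
The column cut replaces $e$ by one edge $fe$ for each edge $f$ entering $i$.
The new edges are labeled by their weights. The resulting matrices $B$ satisfy,
respectively,
\begin{equation}\label{eq:cut}
I-B=E_{ij}(g)(I-A),\qquad I-B=(I-A)E_{ij}(g).
\end{equation}
\end{enumerate}

\begin{lemma}\label{lem:moves}
If $B$ is obtained from $A$ by one of these moves, then $A\sim B$.
\end{lemma}
\begin{proof}
A splitting gives a conjugacy of the shifts which preserves the cocycles.
A gauge change is implemented by $(x,g)\mapsto(x,gD_i^{-1})$, where $i$ is
the initial vertex of $x_0$. In the other cases $T_B$ is equivariantly
conjugate to the first return map of $T_A$ to $Z\times G$, for a clopen
set $Z$ that every orbit visits with gaps at most $2$. For an elimination,
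$Z$ is the set where $x_0$ does not start at $v$. For the row and column
cuts it is $\{x_{-1}\ne e\}$ and $\{x_0\ne e\}$, respectively.
\end{proof}

\section{Coset structures and elementary equivalence}

In this section, we define the invariant. To include reducible shifts we
use coset structures, adapted from \cite[Section 4]{BCE}. For transitive
matrices it suffices to take $P$ to be one point and $H_{pp}=G$ throughout.

\begin{definition}
A \emph{coset structure} $\cH$ consists of a finite set $P$ of
\emph{colors} and subsets $H_{pq}\subset G$, $p,q\in P$, such that
$H_{pp}$ is a subgroup, $H_{pq}H_{qr}\subset H_{pr}$, and at least one of
$H_{pq},H_{qp}$ is empty when $p\ne q$.
An \emph{$\cH$-matrix} is a matrix $M$ whose indices $i$ have colors
$\kappa(i)\in P$ and whose entry $M(i,j)$ lies in the additive span of
$H_{\kappa(i)\kappa(j)}$ for all $i,j$.
\end{definition}

\begin{definition}\label{def:approx}
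For square $\cH$-matrices we write $M\approx_{\cH}N$ if they are connected
by a finite sequence of the following operations:
multiplication on either side by an elementary $\cH$-matrix $E_{ij}(r)$;
addition or removal of a direct summand $(1)$ of any color;
and a color preserving renaming of the indices.
\end{definition}

When $P$ is one point and $H_{pp}=G$, we simply write $M\approx N$.
This is the usual stable elementary equivalence over $\Z G$ displayed in
the introduction. Indeed, conjugation by an invertible matrix is a stable
elementary equivalence by Whitehead's lemma, so renaming adds nothing.

\begin{lemma}\label{lem:algebra}
The following relations hold for $\cH$-matrices.
\begin{enumerate}
\item $\begin{bmatrix}I&b\\a&K\end{bmatrix}\approx_{\cH}K-ab$, and
$I-RS\approx_{\cH}I-SR$.
\item $DMD^{-1}\approx_{\cH}M$ if $D$ is diagonal with
$D_i\in H_{\kappa(i)\kappa(i)}$.
\item $(-1)\oplus(-1)\oplus M\approx_{\cH}M$ if the two new indices have
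the same color.
\end{enumerate}
\end{lemma}
\begin{proof}
The first relation in (i) follows by clearing $a$ and $b$. For the second,
apply it to each of the two identity blocks of
$\left[\begin{smallmatrix}I&R\\S&I\end{smallmatrix}\right]$.
On two indices of color $p$, and for $u\in\pm H_{pp}$, we have
\[
(u)\oplus(u^{-1})
=E_{12}(u)E_{21}(-u^{-1})E_{12}(u)E_{12}(-1)E_{21}(1)E_{12}(-1).
\]
This gives (iii). It also shows that $D\oplus D^{-1}$ is a product of
elementary $\cH$-matrices, and conjugating $M\oplus I$ by it gives (ii).
\end{proof}

In a splitting, the copies of a vertex inherit its color. In a subdivision,
the new vertex receives the color of the terminal vertex of the edge.

\begin{lemma}\label{lem:movesH}
Let $B$ be obtained from an $\cH$-matrix $A$ over $\Z_+G$ by a splitting,
an elimination, a subdivision or a cut. Then $B$ is an $\cH$-matrix and
$I-B\approx_{\cH}I-A$.
\end{lemma}
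\begin{proof}
A splitting has the form $A=RS$, $B=SR$, where one factor is the zero-one
matrix relating the vertices to their copies. Both factors are
$\cH$-matrices. Thus Lemma \ref{lem:algebra} (i) covers the first three
moves, and \eqref{eq:cut} covers the cuts.
\end{proof}

\begin{definition}
A square $\cH$-matrix $A$ over $\Z_+G$ is \emph{essentially $\cH$-full}
if every color has a nontransient vertex, no component is a single cycle,
and
\begin{equation}\label{eq:full}
W_A(i,j)=H_{\kappa(i)\kappa(j)}
\quad\text{for all nontransient } i,j.
\end{equation}
It is \emph{$\cH$-full} if in addition it has no transient vertices.
\end{definition}

Such a matrix has exactly one component of each color. The inclusion
$\subset$ in \eqref{eq:full} holds for every $\cH$-matrix over $\Z_+G$.

\begin{lemma}\label{lem:fullmoves}
Splittings, eliminations and subdivisions preserve essential
$\cH$-fullness.
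\end{lemma}
\begin{proof}
These moves give a bijection of components, under which single cycles
correspond to single cycles. It remains to check \eqref{eq:full}.
An elimination does not change the sets $W_A(i,j)$ for the remaining
vertices.

For an out-splitting, let $i',j'$ be nontransient copies of $i,j$. Take a
closed path at $i'$, with weight $h\in H_{\kappa(i)\kappa(i)}$. Its image
in the old graph, followed by any path from $i$ to $j$, lifts to a path
from $i'$ to $j'$. Hence all elements of
$hH_{\kappa(i)\kappa(j)}=H_{\kappa(i)\kappa(j)}$ occur as weights.
In-splittings are symmetric.

A subdivision does not change the weights between old vertices. If the
new vertex is nontransient, its incoming and outgoing edges stay in one
component, of color $p$ say. Their labels belong to the group $H_{pp}$,
and \eqref{eq:full} follows.
\end{proof}

\begin{lemma}\label{lem:makefull}
A matrix satisfying \textup{(N)} can be made $\cH$-full, for some $\cH$, by
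eliminations and a gauge change.
\end{lemma}
\begin{proof}
Eliminate the transient vertices, and color the others by their components.
Choose a vertex $b_p$ in each component $p$. For $i$ of color $p$ choose
$D_i\in W_A(b_p,i)$, with $D_{b_p}=1$. After the gauge change by $D$ we
have $1\in W_A(b_p,i)$. Any $u\in W_A(i,b_p)$ then lies in the group
$W_A(b_p,b_p)$, so that $1=uu^{-1}\in W_A(i,b_p)$. Therefore
$W_A(i,j)=W_A(b_{\kappa(i)},b_{\kappa(j)})$, and we may put
$H_{pq}=W_A(b_p,b_q)$.
\end{proof}

Let $\cH,\cH'$ have the same set $P$ of colors. We say that
$\gamma=(\gamma_p)_{p\in P}\in G^P$ \emph{conjugates} $\cH'$ to $\cH$ if
$H_{pq}=\gamma_pH'_{pq}\gamma_q^{-1}$ for all $p,q$. For an $\cH'$-matrix
$M$ we then put
\[
M^\gamma(i,j)=\gamma_{\kappa(i)}M(i,j)\gamma_{\kappa(j)}^{-1}.
\]
This operation takes $\cH'$-full matrices to $\cH$-full matrices, and the
relation $\approx_{\cH'}$ to $\approx_{\cH}$.

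\section{Cross sections and cocycle functions}

We next show that the equivalence class of $I-A$ is an invariant. The
arguments are those of Williams \cite{Wi} and Parry--Sullivan \cite{PS},
with the cocycle carried along, as in \cite{BS} for finite groups.

Let $A$ have no zero rows or columns. Write $\sigma=\sigma_A$, and let
$\alpha$ be the partition of $X_A$ according to $x_0$. For partitions,
$\delta\le\delta'$ means that $\delta'$ refines $\delta$, and
$\delta^{[m,n]}=\bigvee_{k=m}^n\sigma^{-k}\delta$.
For a clopen partition $\delta\ge\alpha$, define a matrix $A_\delta$
indexed by its atoms by
\[
A_\delta(a,a')=
\begin{cases}
\tau_A(a)&\text{if } a\cap\sigma^{-1}a'\ne\emptyset,\\
0&\text{otherwise.}
\end{cases}
\]
Call $\delta$ \emph{Markov} if the itinerary map is a conjugacy onto the
vertex shift of this graph. The partition $\alpha$ is Markov, and
$A_\alpha$ is an out-splitting of $A$. Suppose that $\delta$ is Markov and
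\begin{equation}\label{eq:refine}
\delta\le\delta'\le\delta\vee\sigma^{-1}\delta
\qquad\text{or}\qquad
\delta\le\delta'\le\delta\vee\sigma\delta.
\end{equation}
Then $\delta'$ divides each atom according to a partition of its successors,
or of its predecessors. Hence $\delta'$ is Markov and $A_{\delta'}$ is an
out-splitting, or an in-splitting, of $A_\delta$.

\begin{lemma}\label{lem:common}
Let $A,B$ have no zero rows or columns, and suppose that $A\sim B$.
By splittings and subdivisions one can pass from $A$ and $B$ to matrices
$A'$ and $B'$ with the same index set such that $A'$ is a gauge change
of $B'$.
\end{lemma}
\begin{proof}
An equivariant equivalence $Y_B\longrightarrow Y_A$ descends to a flow
equivalence of the compact quotients. Thus $Y_A/G$ has two zero-dimensional
cross sections, $C_1=X_A\times\{0\}$ and the image $C_2$ of
$X_B\times\{0\}$ (see \cite[Section 2]{BCE2}). The return maps to their
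preimages in $Y_A$ are equivariantly conjugate to $T_A$ and $T_B$.

Take $0<\epsilon<1/2$ smaller than the least return time of $C_2$.
Choose a clopen subset of $C_2$ which contains $C_1\cap C_2$ and lies within
time $\epsilon/4$ of $C_1$, and move it forward by time $\epsilon/2$.
This makes $C_2$ disjoint from $C_1$ and does not change the equivariant
conjugacy class of its lifted return map. Now $C_1\cup C_2$ is a cross
section in which both $C_i$ are clopen. Its lifted return map is a discrete
tower over $T_A$ and also over $T_B$, with continuous height functions on
$X_A$ and $X_B$.

After passing to $A_{\alpha^{[-n,n]}}$ for large $n$, the first height
function depends only on the zeroth edge. The tower is then obtained by
subdividing edges. The same applies to $B$. We may therefore assume that
$T_A$ and $T_B$ are equivariantly conjugate.

Identify $X_A$ with $X_B$ by the induced conjugacy. The equivariant
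conjugacy then has the form $(x,g)\mapsto(x,gb(x))$ with $b$ continuous, and
\begin{equation}\label{eq:cohomologous}
\tau_A(x)=b(x)\tau_B(x)b(\sigma x)^{-1}.
\end{equation}
Let $\beta$ be the partition according to the zeroth edge of the graph of
$B$. Choose $m$ such that $\eta=\beta^{[-m,m]}\ge\alpha$. Then choose $n$
such that $\delta=\alpha^{[-n,n]}\ge\eta$ and $b$ is constant on the atoms
of $\delta$. We can pass from $\alpha$ to $\delta$, and from $\beta$ to
$\eta$, by steps \eqref{eq:refine}, adjoining one translate at a time.
We can also pass from $\eta=\eta\vee\alpha$ to
$\delta=\eta\vee\alpha^{[-n,n]}$ by such steps, adjoining one translate of
$\alpha$ at a time. Hence $A_\delta$ and $B_\delta$ are obtained from $A$
and $B$ by splittings. By \eqref{eq:cohomologous}, they differ by the gauge
change $D_a=b(a)$.
\end{proof}

\begin{proposition}\label{prop:necessary}
Let $A$ be $\cH$-full and $B$ be $\cH'$-full. If $A\sim B$, then after an
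identification of the color sets there is $\gamma$ conjugating $\cH'$ to
$\cH$ such that $I-A\approx_{\cH}I-B^\gamma$.
\end{proposition}
\begin{proof}
Take $A',B'$ as in Lemma \ref{lem:common}. They have the same transient
vertices. Eliminating these in the same order gives matrices $A'',B''$
with $A''=DB''D^{-1}$. By Lemmas \ref{lem:movesH} and \ref{lem:fullmoves},
$A''$ is $\cH$-full, $B''$ is $\cH'$-full, and
\[
I-A''\approx_{\cH}I-A,\qquad I-B''\approx_{\cH'}I-B.
\]
Identify both color sets with the common set of components. Choose a
vertex $b_p$ of each color and put $\gamma_p=D_{b_p}$. Comparing the weights
of paths from $b_p$ to $b_q$ gives $H_{pq}=\gamma_pH'_{pq}\gamma_q^{-1}$.
If $\kappa(i)=p$, then $1\in W_{B''}(i,b_p)$, so that
$D_i\gamma_p^{-1}\in W_{A''}(i,b_p)=H_{pp}$. Thus $A''$ is obtained from
$(B'')^\gamma$ by a gauge change as in Lemma \ref{lem:algebra} (ii), and
\[
I-A\approx_{\cH}I-A''\approx_{\cH}I-(B'')^\gamma
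\approx_{\cH}I-B^\gamma.\qedhere
\]
\end{proof}

\section{Construction of extensions from matrices over $\Z G$}

In this section, we will construct the class $\Phi(K)$ and prove that it
depends only on the equivalence class of $K$. We begin with a labeled form
of the familiar device of adding rows along a path (cf. \cite{Fr},
\cite{ERRS}).

\begin{lemma}\label{lem:path}
Let $A\ge I$, let $i\ne j$, and let $g$ be the weight of a path from $i$
to $j$ in the graph of $A-I$.
\begin{enumerate}
\item If the path meets $i$ only at its start, then the matrix $B$ defined
by $I-B=E_{ij}(g)(I-A)$ satisfies $B\ge A$ and $B\sim A$.
\item If the path meets $j$ only at its end, then the matrix $B$ defined
by $I-B=(I-A)E_{ij}(g)$ satisfies $B\ge A$ and $B\sim A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $i=i_0,i_1,\dots,i_m=j$ be the vertices of the path, and $g_l$ the
weight of its first $l$ edges. Denote by $N_v\ge0$ the row of $A-I$ indexed
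by $v$. For $J\subset\{1,\dots,m\}$, let $A_J$ be obtained from $A$ by
adding $\sum_{l\in J}g_lN_{i_l}$ to row $i$.

Suppose that $l\notin J$, and that $l=1$ or $l-1\in J$. Then
$A_J(i,i_l)\ge g_l$. Since $i_l\ne i$, the matrix $A_{J\cup\{l\}}$ is a
row cut of $A_J$. Starting from $J=\emptyset$, we may thus insert
$1,2,\dots,m$ in this order, and then remove $m-1,m-2,\dots,1$ in this
order. We arrive at $A_{\{m\}}=B$.

(ii) Apply the same argument to column cuts, reading the path from its end.
\end{proof}

A \emph{generating system} for $\cH$ is a family of finite sets
$S_{pq}\subset H_{pq}$, with $1\in S_{pp}$, such that every $g\in H_{pq}$
can be written
\begin{equation}\label{eq:word}
g=h_1\cdots h_m,\qquad h_l\in S_{p_{l-1}p_l},\quad p_0=p,\quad p_m=q,
\quad m\ge1.
\end{equation}
We put $s_{pq}=\sum_{h\in S_{pq}}h$. The labels of an $\cH$-full matrix,
together with $1$, provide a generating system. For the rest of the
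section we assume that $\cH$ has one.

Let $K$ be any square $\cH$-matrix whose index set $V$ has at least two
elements of each color. We use the elements of $P$ as additional indices,
with $\kappa(p)=p$.

\begin{definition}
A pair $(c,d)$ of $\cH$-matrices over $\Z_+G$, indexed by $V\times P$ and
$P\times V$ respectively, is \emph{large} for $K$ if, for some generating
system,
\[
cd\ge K,\qquad c(i,\kappa(i))\ge1,\qquad d(p,j)\ge s_{p\,\kappa(j)}
\qquad(i,j\in V,\ p\in P).
\]
For such a pair we define a matrix indexed by $P\sqcup V$ by
\[
A(K;c,d)=\begin{bmatrix}2I&d\\c&I+cd-K\end{bmatrix}.
\]
\end{definition}

Large pairs exist. Indeed, if $c(i,\kappa(i))=1$ then
$(cd)(i,j)\ge d(\kappa(i),j)$, and it suffices to take $d$ big enough.
A large pair remains large when its entries are increased. We have
$A(K;c,d)\ge I$ and
\begin{equation}\label{eq:factor}
I-A(K;c,d)=
\begin{bmatrix}I&0\\c&I\end{bmatrix}
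\begin{bmatrix}-I&0\\0&K\end{bmatrix}
\begin{bmatrix}I&d\\0&I\end{bmatrix}.
\end{equation}
In particular,
\begin{equation}\label{eq:class}
I-A(K;c,d)\approx_{\cH}(-I_P)\oplus K.
\end{equation}
The new vertices therefore contribute a sign, as the Cuntz splice does
(cf. \cite{Ro}).

\begin{lemma}\label{lem:legal}
Let $(c,d)$ be large for $K$, and put $A=A(K;c,d)$. Then $A$ is
$\cH$-full. For distinct $i,j\in P\sqcup V$ and
$g\in H_{\kappa(i)\kappa(j)}$, the following hold.
\begin{enumerate}
\item If $i\in V$, then $A\sim I-E_{ij}(g)(I-A)$.
\item If $j\in V$, then $A\sim I-(I-A)E_{ij}(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i,j\in P\sqcup V$, $g\in H_{\kappa(i)\kappa(j)}$ and $v\in V$ be
arbitrary. Write $g$ as in \eqref{eq:word}. For each $l$ choose
$k_l\in V\setminus\{v\}$ of color $p_l$. The graph of $A-I$ contains a path
\[
i\xrightarrow{\,1\,}p_0\xrightarrow{h_1}k_1\xrightarrow{\,1\,}p_1
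\xrightarrow{h_2}\cdots\xrightarrow{h_m}k_m\xrightarrow{\,1\,}p_m
\xrightarrow{\,1\,}j,
\]
where the first edge is omitted if $i\in P$ and the last if $j\in P$.
It has weight $g$, and $v$ is not an interior vertex. This proves
\eqref{eq:full}. As every $p\in P$ carries two loops, $A$ is $\cH$-full.
Assertions (i) and (ii) follow from Lemma \ref{lem:path} by taking $v=i$
and $v=j$, respectively.
\end{proof}

\begin{lemma}
The $G$-flow equivalence class of $A(K;c,d)$ is the same for all large
pairs $(c,d)$.
\end{lemma}
\begin{proof}
By \eqref{eq:factor}, adding $g\in H_{\kappa(i)p}$ to $c(i,p)$ multiplies
$I-A(K;c,d)$ on the left by $E_{ip}(g)$. Adding $g\in H_{p\,\kappa(j)}$ to
$d(p,j)$ multiplies it on the right by $E_{pj}(g)$. Both operations keep the
pair large and, by Lemma \ref{lem:legal}, preserve the class. Two large
pairs $(c,d)$ and $(c',d')$ can each be taken to $(c+c',d+d')$ by finitely
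many of these operations.
\end{proof}

We denote this class by $\Phi(K)$.

\begin{lemma}\label{lem:elementary}
For every elementary $\cH$-matrix $E$ indexed by $V$, we have
$\Phi(EK)=\Phi(K)=\Phi(KE)$.
\end{lemma}
\begin{proof}
First let $E=E_{ij}(g)$ with $g\in H_{\kappa(i)\kappa(j)}$, and let $(c,d)$
be large for $K$. Since $E\ge I$, the pair $(Ec,d)$ is large for $EK$ and
the pair $(c,dE)$ is large for $KE$. By \eqref{eq:factor},
\begin{align*}
I-A(EK;Ec,d)&=(I_P\oplus E)\bigl(I-A(K;c,d)\bigr),\\
I-A(KE;c,dE)&=\bigl(I-A(K;c,d)\bigr)(I_P\oplus E).
\end{align*}
Lemma \ref{lem:legal} gives $\Phi(EK)=\Phi(K)=\Phi(KE)$.

No positivity was assumed of $K$. We may therefore apply these equalities
to $E^{-1}K$ and to $KE^{-1}$, which proves the assertion for
$E^{-1}=E_{ij}(-g)$. Every elementary $\cH$-matrix is a product of matrices
of these two kinds.
\end{proof}

\begin{lemma}\label{lem:stable}
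We have $\Phi(K\oplus(1))=\Phi(K)$, for any color $q$ of the new index.
\end{lemma}
\begin{proof}
Choose $k\in V$ of color $q$ and a large pair $(c,d)$, and put
$Q=I+cd-K$. After adding $1$ to $c(k,q)$, we may assume that $c(k,q)\ge2$
and $Q(k,k)\ge2$. Out-split the vertex $k$ of $A(K;c,d)$ into $k$ and $k'$.
We give to $k'$ one loop labeled $1$ and one edge to $q$ labeled $1$, and
leave all other outgoing edges to $k$.

Put $V'=V\sqcup\{k'\}$. Let $R$ be the $V\times V'$ matrix with
$R(i,i)=1$ for $i\in V$, with $R(k,k')=1$, and with zeros elsewhere.
The division of row $k$ gives nonnegative matrices $c',Q'$ such that
$c=Rc'$ and $Q=RQ'$, and the split matrix is
\[
\begin{bmatrix}2I&dR\\c'&Q'R\end{bmatrix}.
\]
Our choice ensures that $Q'R\ge I$ and $c'(i,\kappa(i))\ge1$ for all
$i\in V'$. Put $F=Q'-c'd$ and $K'=I-FR$. Then $(c',dR)$ is large for $K'$,
and the split matrix equals $A(K';c',dR)$. Hence $\Phi(K')=\Phi(K)$.

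Note that $K=I-RF$ and that the columns $k$ and $k'$ of $FR$ coincide.
In $K'$, subtract column $k$ from column $k'$, and then add row $k'$ to
row $k$. Column $k'$ becomes the standard basis vector at $k'$, and the
$V\times V$ block becomes $I-RF=K$. Column operations now clear the rest
of row $k'$ and produce $K\oplus(1)$. All these operations take place on
the index set $V'$, so Lemma \ref{lem:elementary} gives
$\Phi(K')=\Phi(K\oplus(1))$.
\end{proof}

\begin{proposition}\label{prop:Phi}
Let $K,L$ be square $\cH$-matrices, each with at least two indices of every
color. If $K\approx_{\cH}L$, then $\Phi(K)=\Phi(L)$.
\end{proposition}
\begin{proof}
Take a sequence of operations from $K$ to $L$ as in Definition
\ref{def:approx}, and add $I_P\oplus I_P$ as a direct summand to all of its
terms. Then $\Phi$ is defined on every term, and it is constant along the
sequence by Lemmas \ref{lem:elementary} and \ref{lem:stable}. By Lemma
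\ref{lem:stable} again, its values at the two ends are $\Phi(K)$ and
$\Phi(L)$.
\end{proof}

\section{Normal forms and classification}

It remains to bring an arbitrary $\cH$-full matrix to the form $A(K;c,d)$.
Each modification in this section is either a move covered by Lemmas
\ref{lem:moves} and \ref{lem:movesH}, or an application of Lemma
\ref{lem:path}. It therefore preserves both the $G$-flow equivalence class
of $A$ and the $\approx_{\cH}$-class of $I-A$.

\begin{lemma}\label{lem:loops}
An $\cH$-full matrix can be modified to an $\cH$-full matrix $A$ such that
\begin{enumerate}
\item there are at least two vertices of each color;
\item for every vertex $v$, we have $A(v,v)\ge3$, and the labels of the
loops of $A-I$ at $v$ generate $H_{\kappa(v)\kappa(v)}$ as a semigroup.
\end{enumerate}
\end{lemma}
\begin{proof}
Eliminate vertices without loops, one at a time, until every vertex has a
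loop. If a component now has only one vertex, that vertex has at least two
loops, and we out-split it into two vertices which each retain a loop.
The resulting matrix satisfies (i) and is $\cH$-full by Lemma
\ref{lem:fullmoves}.

From now on we use only row cuts. They never remove a loop, and they
preserve fullness. To see the latter, take a path from $i$ to $j$ and append
a loop at $j$, with label $h$. Grouping each occurrence of the cut edge with
the edge following it gives a path in the new graph. Hence all elements of
$H_{\kappa(i)\kappa(j)}h=H_{\kappa(i)\kappa(j)}$ still occur as weights.

A \emph{first return path} at $v$ is a closed path at $v$ which does not
have $v$ as an interior vertex. Cut once each edge that goes from $v$ to a
different vertex, and repeat this procedure for $m$ rounds in all. Only
row $v$ changes, and the loops at $v$ then correspond to the former first
return paths of length at most $m+1$. Thus any finite set of first return
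paths at $v$ can be turned into loops with the same weights.

Fix a vertex $z$ of color $p$. The group $H_{pp}$ is generated as a
semigroup by the finitely many labels in its component. Each of these is
the weight of a closed path at $z$, hence a product of weights of first
return paths. We may therefore arrange that the loops at $z$ generate
$H_{pp}$ as a semigroup. Every element of $H_{pp}$ is then the weight of
infinitely many words in these loops.

Let $v\ne z$ have color $p$. Follow a shortest path from $v$ to $z$, then a
word in the loops at $z$, and then a shortest path from $z$ to $v$. In this
way every element of $H_{pp}$ is the weight of infinitely many first return
paths at $v$. Hence we can obtain (ii) at $v$. Once this is done for all
such $v$, we exchange the roles of $z$ and one of them to obtain (ii) at $z$.
We do the same for each color.
\end{proof}

\begin{proposition}\label{prop:normal}
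For every $\cH$-full matrix $A$ there is a square $\cH$-matrix $K$ such that
$A$ belongs to the class $\Phi(K)$ and $I-A\approx_{\cH}(-I_P)\oplus K$.
\end{proposition}
\begin{proof}
We may assume that $A$ is as in Lemma \ref{lem:loops}, and we denote its
vertex set by $V$. Let $S_{pq}$ be the set of labels of the edges of $A-I$
from color $p$ to color $q$. This is a generating system.

Let $i\ne j$ have the same color. A shortest path from $i$ to $j$, followed
by suitable loops at $j$, is a path of weight $1$ satisfying Lemma
\ref{lem:path} (i). Suitable loops at $i$, followed by the same shortest
path, give one satisfying Lemma \ref{lem:path} (ii). We may thus add row $j$
of $A-I$ to row $i$, and column $i$ to column $j$. These operations only
increase the entries, so they remain available afterwards. Perform the row
additions for all such ordered pairs, and then the column additions. Each
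entry now dominates every original entry with the same pair of colors, and
therefore
\begin{equation}\label{eq:rich}
(A-I)(i,j)\ge s_{\kappa(i)\kappa(j)},\qquad A(i,i)\ge3
\qquad(i,j\in V).
\end{equation}

For each color $p$ choose a vertex $v_p$ of that color. Out-split it into a
vertex named $p$, which receives two loops labeled $1$, and a vertex still
named $v_p$, which receives all other outgoing edges. The new matrix has
the form
\begin{equation}\label{eq:form}
\begin{bmatrix}2I&d\\c&Q\end{bmatrix},
\qquad Q\ge I,\quad c(i,\kappa(i))\ge1,\quad d(p,v_p)=2.
\end{equation}
The off-diagonal entries of $Q$ are the same as those of $A$.

Let $j\in V\setminus\{v_p\}$ and $g\in S_{p\,\kappa(j)}$. By
\eqref{eq:rich} there is a path $p\to v_p\to j$ with labels $1,g$.
Applying Lemma \ref{lem:path} (ii) to it adds $g$ to $d(p,j)$, can only
increase $Q$, and leaves the columns indexed by $P$ unchanged. Doing so for
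all $p,j,g$, we obtain $d(p,j)\ge s_{p\,\kappa(j)}$ for $j\ne v_p$.
Now choose $k\in V\setminus\{v_p\}$ of color $p$. For each $g\in S_{pp}$
there is a path $p\to k\to v_p$ with labels $1,g$, and the same operation
gives $d(p,v_p)\ge s_{pp}$.

The final matrix has blocks $2I,d,c,Q$ as in \eqref{eq:form}, with $Q\ge I$.
Put $K=I+cd-Q$. Then $(c,d)$ is large for $K$ and the final matrix is
$A(K;c,d)$. The second assertion follows from \eqref{eq:class}.
\end{proof}

We can now prove the classification. By Lemma \ref{lem:makefull}, it applies
to all matrices satisfying condition (N).

\begin{theorem}\label{thm:main}
Let $G$ be an arbitrary discrete group. Let $A$ be an $\cH$-full matrix and
$B$ an $\cH'$-full matrix over $\Z_+G$. The following are equivalent.
\begin{enumerate}
\item $T_A$ and $T_B$ are $G$-flow equivalent.
\item After an identification of the color sets, there is $\gamma\in G^P$
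conjugating $\cH'$ to $\cH$ such that $I-A\approx_{\cH}I-B^\gamma$.
\end{enumerate}
Moreover, if $\cH$ has a generating system, then every square $\cH$-matrix
$M$ satisfies $M\approx_{\cH}I-A$ for some $\cH$-full matrix $A$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:necessary} shows that (i) implies (ii). Assume (ii).
Since $B^\gamma$ is a gauge change of $B$, we may suppose that $B$ is
$\cH$-full and $I-A\approx_{\cH}I-B$. Let $K$ and $L$ be given by
Proposition \ref{prop:normal} for $A$ and $B$. By Lemma
\ref{lem:algebra} (iii),
\[
K\approx_{\cH}(-I_P)\oplus(I-A)
\approx_{\cH}(-I_P)\oplus(I-B)\approx_{\cH}L.
\]
Proposition \ref{prop:Phi} gives $\Phi(K)=\Phi(L)$, that is, $A\sim B$.

For the last assertion put $K=(-I_P)\oplus I_P\oplus M$, and take
$A=A(K;c,d)$ for a large pair $(c,d)$. This matrix is $\cH$-full by Lemma
\ref{lem:legal}, and $I-A\approx_{\cH}M$ by \eqref{eq:class} and Lemma
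\ref{lem:algebra} (iii).
\end{proof}

A matrix is transitive exactly when it is full for the structure with one
color and $H_{pp}=G$. Such a matrix exists only if $G$ is finitely
generated. In this case $\gamma$ may be dropped by Lemma
\ref{lem:algebra} (ii), and we obtain the following theorem.

\begin{theorem}\label{thm:transitive}
Let $G$ be a finitely generated group. Two transitive matrices $A,B$ over
$\Z_+G$ define $G$-flow equivalent extensions if and only if $I-A\approx I-B$.
The map $A\mapsto I-A$ induces a bijection from the $G$-flow equivalence
classes of transitive matrices onto the stable elementary equivalence
classes of square matrices over $\Z G$.
\end{theorem}

\section{Bowen--Franks modules and zeta functions}

In this section $G$ is finitely generated, and matrices act on row vectors.
Let $A$ be indexed by $V$, and let $A^{\ab}$ be its image over the group
ring of the abelianization $G^{\ab}$. We define a left $\Z G$-module and an
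element of $\Z G^{\ab}$ by
\[
\BF_G(A)=(\Z G)^V/(\Z G)^V(I-A),\qquad \Delta_A=\det(I-A^{\ab}).
\]
Both depend only on the $\approx$-class of $I-A$. The zeta function of
$\sigma_A$ weighted by $\tau_A$ is
\[
\prod_{O}\bigl(1-w(O)z^{|O|}\bigr)^{-1}=\det(I-zA^{\ab})^{-1},
\]
where $O$ runs over the periodic orbits and $w(O)\in G^{\ab}$ is the weight
of $O$ (cf. \cite{PP}). Thus $\Delta_A$ is the value of its reciprocal at
$z=1$. We call $A$ \emph{nonsingular} if $I-A$ acts injectively and
$\Delta_A$ is not a zero divisor. For $G=\Z^n$ this just means
$\Delta_A\ne0$.

The next lemma is Fitting's classical argument \cite{Fi}. Injective matrices
over finite groups are studied in \cite[Section 9]{BS}.

\begin{lemma}\label{lem:fitting}
Let $M,N$ be injective square matrices over $\Z G$ with isomorphic
cokernels. Then $N\approx U(M\oplus I)$ for some invertible matrix $U$.
\end{lemma}
\begin{proof}
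Let $m,n$ be their sizes, and let $\pi,\pi'$ be the quotient maps from
$(\Z G)^m$ and $(\Z G)^n$ onto the common cokernel. Choose matrices $a,b$
with $\pi(ya)=\pi'(y)$ and $\pi'(xb)=\pi(x)$. Let $Z$ be the kernel of
$(x,y)\mapsto\pi(x)+\pi'(y)$. The automorphisms
\[
(x,y)\mapsto(x+ya,y),\qquad (x,y)\mapsto(x,y+xb)
\]
carry $Z$ onto the row spaces of $M\oplus I_n$ and $I_m\oplus N$,
respectively. Hence $(M\oplus I_n)U'$ and $I_m\oplus N$ have the same row
space, for some product $U'$ of elementary matrices. By injectivity their
rows are two bases of this module, so $I_m\oplus N=U(M\oplus I_n)U'$ with
$U$ invertible.
\end{proof}

\begin{theorem}\label{thm:BF}
The $G$-flow equivalence classes of transitive matrices $A$ with $I-A$
invertible correspond bijectively to the elements $[I-A]$ of $K_1(\Z G)$.
Moreover, the following are equivalent.
\begin{enumerate}
\item The map $\det:K_1(\Z G)\longrightarrow(\Z G^{\ab})^\times$ is injective.
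\item Nonsingular transitive matrices $A,B$ satisfy $A\sim B$ whenever
$\BF_G(A)\cong\BF_G(B)$ and $\Delta_A=\Delta_B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The $\approx$-classes of invertible matrices are the elements of
$K_1(\Z G)$, so the first assertion follows from Theorem
\ref{thm:transitive}. If $I-A$ is invertible, then $A$ is nonsingular and
$\BF_G(A)=0$. Hence (ii) implies (i).

Assume (i), and let $A,B$ be as in (ii). Lemma \ref{lem:fitting} gives
$I-B\approx U((I-A)\oplus I)$, and so $\Delta_B=\det(U^{\ab})\Delta_A$.
Since $\Delta_A=\Delta_B$ is not a zero divisor, $\det(U^{\ab})=1$. By (i),
a stabilization of $U$ is a product of elementary matrices. Therefore
$I-A\approx I-B$, and Theorem \ref{thm:transitive} applies.
\end{proof}

Condition (i) holds if the Whitehead group of $G$ vanishes, because then
$K_1(\Z G)=\{\pm1\}\times G^{\ab}$. The vanishing is known for free abelian
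groups \cite{BHS}, free groups \cite{St} and torsion-free hyperbolic groups
\cite{BLR}.

\begin{corollary}
Let $G$ be a finitely generated free abelian group, a finitely generated
free group or a torsion-free hyperbolic group. For nonsingular transitive
matrices $A,B$ over $\Z_+G$, we have
\[
A\sim B\quad\Longleftrightarrow\quad
\BF_G(A)\cong\BF_G(B)\ \text{ and }\ \Delta_A=\Delta_B.
\]
\end{corollary}

As an example, let $G=\langle t\rangle$ be infinite cyclic, and let $B$ be
any transitive matrix with $\Delta_B=1-t-t^{-1}$. Then $\BF_G(B)$ is a
finitely generated module over $\Z G/(\Delta_B)$, which is the principal
ideal domain of Eisenstein integers. The module has no additive torsion,
since $I-B$ is injective modulo every prime, and its rank over $\Z$ is $2$.
It is therefore free of rank one over $\Z G/(\Delta_B)$. Hence
$B\sim(t+t^{-1})$, the simple random walk extension of the full $2$-shift.

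The recurrence assumption cannot be dropped, even for this group. Kim and
Roush \cite{KR} constructed primitive matrices $A_0,B_0$ over $\Z_+$ which
are shift equivalent and define nonconjugate shifts. Shift equivalence
gives $\BF_G(tA_0)\cong\BF_G(tB_0)$ and $\Delta_{tA_0}=\Delta_{tB_0}\ne0$.
The algebraic argument in the proof of Theorem \ref{thm:BF} then yields
$I-tA_0\approx I-tB_0$. However, the space of flow orbits of $Y_{tA_0}$ is
$X_{A_0}$, on which $t$ acts as $\sigma_{A_0}^{-1}$, and likewise for $B_0$.
Thus $tA_0\not\sim tB_0$.

We close with a consequence of the realization part of Theorem
\ref{thm:transitive}. Let $F_6$ be the free group of rank $6$. By a theorem
of Miller, no algorithm decides whether a given finite subset generates
$F_6\times F_6$ (see \cite[Chapter IV, Section 4]{LS}).

\begin{theorem}\label{thm:undecidable}
For $G=F_6\times F_6$, no algorithm decides whether two given transitive
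matrices over $\Z_+G$ define $G$-flow equivalent extensions.
\end{theorem}
\begin{proof}
Let $x_1,\dots,x_{12}$ be the standard generators of $G$. Given
$h_1,\dots,h_k\in G$, let $H$ be the subgroup they generate. Let $M_0,M_1$
be the square matrices of size $k+12$ whose first columns have the entries
\[
h_1-1,\dots,h_k-1,\,0,\dots,0
\qquad\text{and}\qquad
h_1-1,\dots,h_k-1,\,x_1-1,\dots,x_{12}-1,
\]
and whose other columns vanish. If $H=G$, each $x_l-1$ lies in the left
ideal generated by the $h_i-1$, so that $M_0\approx M_1$.

In general the cokernels of $M_0$ and $M_1$ are
\[
\Z[G/H]\oplus(\Z G)^{k+11}\qquad\text{and}\qquad\Z\oplus(\Z G)^{k+11}.
\]
In each, consider the intersection of the kernels of all module
homomorphisms to $\Z G$. For the second module it is $\Z$. For the first it
is $\Z[G/H]$ if $H$ is infinite, and it is $0$ otherwise, since $G$ is
torsion-free. Thus $M_0\approx M_1$ if and only if $H=G$.

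The word problem of $G$ is solvable, so the construction in the proof of
Theorem \ref{thm:main} computes transitive matrices $A_0,A_1$ with
$I-A_i\approx M_i$. By Theorem \ref{thm:transitive}, we have $A_0\sim A_1$
if and only if $H=G$. Miller's theorem completes the proof.
\end{proof}

\end{document}
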